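# Cap volumes, Fourier decay and lattice points for smooth convex hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on a smooth convex hypersurface a cap bound $h^\alpha$ implies Fourier decay $t^{-\alpha}$, for every $\alpha>0$ and with no finite type assumption. Greenblatt proved this for $\alpha<1$. We extend his pointwise cap estimate from analytic to quasianalytic surfaces, and show that no further extension is possible among Denjoy–Carleman classes. We also improve the lattice point bounds of Greenblatt and of Iosevich, Sawyer and Seeger. In particular, Randol's bound for $\ell^\omega$ balls holds for every smooth convex body of type at most $\omega$.

## 1. Introduction

Let $D\subset\mathbb R^n$ be a compact convex set with nonempty interior. Let $P$ be convex on $D$ with $\min_DP=0$, and let $\phi$ be supported in the interior of $D$. Put
$$I(t)=\int e^{itP}\phi\,dx,\qquad V(h)=|\{x\in D:P(x)\le h\}|.$$
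The main example comes from a convex function $f$ and a unit vector $v=(v',v_{n+1})$ with $v_{n+1}\ge0$:
$$P(x)=v'\cdot x+v_{n+1}f(x)-\text{const}.\tag{1.1}$$
Then $|I(t)|$ is the modulus of the Fourier transform of a measure on the graph of $f$, and $V(h)$ is comparable to the area of a cap of height $h$. The *cap estimate* is
$$|I(t)|\le C\,V(1/t)\qquad\text{for all such $v$ and all }t\ge1.\tag{1.2}$$

For a convex body $K\subset\mathbb R^{n+1}$, let $\sigma$ be surface measure on $\partial K$. Define
$$\Gamma(v,h)=\{x\in\partial K:x\cdot v\le\min_{y\in K}y\cdot v+h\},\qquad A(v,h)=\sigma(\Gamma(v,h)),$$
$$\mathcal D(T)=\sup_z\big|\#\big((TK+z)\cap\mathbb Z^{n+1}\big)-T^{n+1}|K|\big|\qquad(T\ge1).$$

### Known results

Bruna, Nagel and Wainger [BNW] proved the cap estimate for smooth convex surfaces of finite line type. Greenblatt [Gb, Theorem 1.1] proved it for all convex analytic $f$. It can fail for smooth convex surfaces [BMVW]. Green [Gn] obtained it under a different geometric hypothesis.

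For general convex $f\in C^2$, Greenblatt [Gb, Theorems 1.2–1.4] proved $|I(t)|\lesssim\sum_{l\ge0}2^{-l}V(2^l/t)$. Thus $V(h)\lesssim h^\alpha$ implies $|I(t)|\lesssim t^{-\alpha}$ **when $\alpha<1$**. For convex surfaces of finite type, Iosevich [I] showed that cap bounds, Fourier decay and $L^2$ restriction are equivalent.

The following bounds are known for the lattice point remainder.

* For positive curvature, Hlawka [H] obtained $O(T^{n-n/(n+2)})$. This has since been improved slightly; see [Gu1].
* If $A(v,h)\lesssim h^\alpha$ with $\alpha<1$, Greenblatt [Gb, Theorem 2.1] obtained $O(T^{n-\alpha/(n+1-\alpha)})$.
* For finite type, with multitype $a_1\le\dots\le a_n$ at each point, Iosevich, Sawyer and Seeger [ISS, Theorem 1.3] obtained
$$O\big(T^{n-\nu}+T^{n-\mu/(n+1-\mu)}\big),\qquad \nu=\min_{\partial K}\sum_{i\ge1}\frac1{a_i},\quad \mu=\frac12+\min_{\partial K}\sum_{i\ge2}\frac1{a_i}.\tag{1.3}$$
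* For the $\ell^\omega$ ball with $\omega$ even, Randol [R] obtained $O(T^{n-n/\omega}+T^{n-n/(n+2)})$, which is sharp for $\omega\ge n+2$. Other model domains are treated in [Gu2, GJ]. Guo [Gu2] raised the question whether (1.3) can be improved in general.

### New results

**Theorem 1.** Let $0<\varepsilon\le1/(10n)$ and $m=\lceil2n/\varepsilon\rceil+1$, and suppose $P,\phi\in C^m$. Then for $t\ge1$,
$$|I(t)|\le C\sup_{1-\varepsilon\le\theta\le1}t^{-(1-\theta)/13}\,V(t^{-\theta})^{1/\theta}.\tag{1.4}$$
The constant depends only on $n$, $\varepsilon$ and upper bounds for $\|P\|_{C^m}$, $\|\phi\|_{C^m}$, $\operatorname{diam}D$ and $1/\operatorname{dist}(\operatorname{supp}\phi,\partial D)$.

In particular, $V(h)\lesssim h^\alpha$ implies $|I(t)|\lesssim t^{-\alpha}$ **for every $\alpha>0$**.

The value $\theta=1$ in (1.4) gives the right side of (1.2). For closed surfaces we get the following.

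**Corollary 2.** Let $K$ be any convex body with $C^\infty$ boundary, and let $\alpha>0$. The following are equivalent.

1. $A(v,h)\lesssim h^\alpha$ uniformly in $v$.
2. $|\hat\sigma(\xi)|\lesssim|\xi|^{-\alpha}$.
3. $\|\hat g\|_{L^2(\sigma)}\lesssim\|g\|_{L^p}$ for $p=2(\alpha+1)/(\alpha+2)$.

We next extend (1.2) itself. For an increasing log-convex sequence $(M_i)$ with $M_0=1$, the Denjoy–Carleman class $C_M$ consists of the smooth functions that locally satisfy $|\partial^\gamma f|\le C^{|\gamma|+1}|\gamma|!\,M_{|\gamma|}$.

**Theorem 3.** Let $D$ be a closed ball centred at $0$.

(a) Suppose that on a larger open ball $f$ is $C^\infty$ and definable in a polynomially bounded o-minimal expansion of the real field. If $f$ is convex on $D$ and $\phi\in C^{n+1}$, then (1.2) holds.

(b) Let $n\ge2$. Then (1.2) holds for all convex $f\in C_M$ and all smooth $\phi$ if and only if $C_M$ is quasianalytic.

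**Theorem 4.** Let $K\subset\mathbb R^{n+1}$ be a convex body with $C^\infty$ boundary.

(a) If every tangent line has order of contact at most $\omega$, then
$$\mathcal D(T)\lesssim T^{n-n/\omega}+T^{n-n/(n+2)}.$$

(b) If $A(v,h)\lesssim h^\alpha$ uniformly in $v$, then $\mathcal D(T)\lesssim_\varepsilon T^{n-\alpha/(1+\alpha)+\varepsilon}$ for every $\varepsilon>0$. If moreover $\alpha<1/3$, then $\mathcal D(T)\lesssim T^{n-\alpha}$.

The gain $\alpha/(1+\alpha)$ does not depend on the dimension, and it exceeds Greenblatt's gain whenever $\alpha<n/2$. For a body of type 4 in $\mathbb R^3$ with a point of multitype $(4,4)$, part (a) gives $T^{3/2}$ where (1.3) gives $T^{5/3}$. For $n\ge3$ we lower the second exponent in (1.3) for *every* finite type body whose curvature vanishes somewhere (end of Section 6).

Randol's examples show that (a) is sharp for even $\omega\ge n+2$. They also show that the last bound in (b) is sharp when $\alpha=n/\omega$ with $\omega$ even. We do not claim that the other lattice exponents, or the number of derivatives in Theorem 1, are optimal. Greenblatt's results for $\alpha<1$ need only $C^2$ regularity. For the full range of $\alpha$, the regularity must grow with $n$ (end of Section 3).

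## 2. Integration along rays

Fix a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We use four elementary facts.

First, if $q$ is convex on a compact convex set in $\mathbb R^k$, dilation about a minimum point gives
$$|\{q\le\min q+\lambda h\}|\le\lambda^k|\{q\le\min q+h\}|\qquad(\lambda\ge1).\tag{2.1}$$

Second, on an interval $J$ of length $\delta$, Taylor's formula and the equivalence of norms on polynomials give
$$\delta^i\sup_J|u^{(i)}|\le C_m\Big(\sup_J|u|+\delta^m\sup_J|u^{(m)}|\Big)\qquad(0\le i\le m).\tag{2.2}$$

Third, let $p$ be convex and nondecreasing on $[0,r]$ with $|p^{(m)}|\lesssim1$. Suppose $0<\delta\le r$ and $\delta^m\lesssim\delta p'(r)$. On $[r-\delta,r]$ we have $|p-p(r)|\le\delta p'(r)$, so (2.2) gives
$$|p^{(i)}(r)|\lesssim\delta^{1-i}p'(r)\qquad(1\le i\le m).\tag{2.3}$$

Fourth, put $\mathcal La=-(a/p')'$. In the absence of boundary terms,
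$$\int G^{(N)}(p)\,a\,dr=\int G(p)\,\mathcal L^Na\,dr.$$
Suppose that at a point $r$ the bounds (2.3) hold for $i\le N+1$, and that $|a^{(i)}(r)|\lesssim B\delta^{-i}$ for $i\le N$. Then the Leibniz rule gives
$$|\mathcal L^Na(r)|\lesssim B\,(\delta p'(r))^{-N}.\tag{2.4}$$

The next lemma is the polar coordinate argument of [BNW] and [Gb], with a polynomial weight added.

**Lemma 5.** Let $N>k+L$. Let $q\in C^{N+1}$ be convex on a compact convex set $D'\subset\mathbb R^k$ of diameter $O(1)$, with minimum at $y_*$. Let $a$ be supported in the interior of $D'$, with $\|a\|_{C^N}\lesssim1$. Let $E=G^{(N)}$, where $G$ is smooth, $|E|\lesssim1$ and $|G|\lesssim h^N$.

Suppose that for each unit vector $e$ the function $p(r)=q(y_*+re)$ satisfies
$$|p^{(i)}(r)|\lesssim r^{1-i}p'(r)\qquad(1\le i\le N+1)\tag{2.5}$$
whenever $p(r)\ge p(0)+h$ and $p(r)\in\operatorname{supp}G$. Then for every polynomial $b$ of degree at most $L$,
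$$\Big|\int E(q)\,b\,a\,dy\Big|\lesssim\int_{\{q\le\min q+h\}}|b|\,dy.$$

*Proof.* It suffices to prove this on each ray, with the measure $r^{k-1}dr$. It is trivial if $p\le p(0)+h$ on the whole ray. Otherwise define $r_*$ by $p(r_*)=p(0)+h$, and let $B$ be the supremum of $|b|$ on the segment $[0,r_*]$.

The part of the integral with the cutoff $\chi(r/r_*)$ is $O(Br_*^k)$. The remaining amplitude is supported in $r\ge r_*$, and its $i$th derivative is $O(B(r/r_*)^Lr^{k-1-i})$. On this range convexity gives
$$rp'(r)\ge p(r)-p(0)\ge hr/r_*.$$
By (2.4) with $\delta=r$, this part is
$$\lesssim B\int_{r_*}^\infty(r/r_*)^{L-N}r^{k-1}\,dr\lesssim Br_*^k.$$
Finally, $Br_*^k\lesssim\int_0^{r_*}|b|\,r^{k-1}dr$ by the equivalence of norms on polynomials. ∎

## 3. Proof of Theorem 1

We split the variables into short and long directions of a cap. In the short directions $P$ is nearly a polynomial, and Lemma 5 applies. In the long directions, convexity gives a further small power of cancellation.

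Translate so that $0\in D$ and $P(0)=0$. Put
$$h=1/t,\qquad S=\tfrac12h^{1-\varepsilon},\qquad N=m-1,\qquad L=n+\lceil1/\varepsilon\rceil.$$
Then $N>n+L$. We may assume $\phi\not\equiv0$, so $|D|\gtrsim1$, and (2.1) gives $V(h)\gtrsim h^n$. Hence we may also assume that $h$ is small.

### Step 1. Removing large values of the phase

Let
$$H(u)=(h/i)^{N+1}e^{iu/h}\chi(u/S),\qquad E=H^{(N+1)},\qquad E_1=H^{(N)}.$$
We have $|H^{(l)}|\lesssim h^{N+1-l}$. So $E$ and $E_1/h$ both have the form required in Lemma 5, with $G$ supported in $(-\infty,2S]$.

Also $e^{iu/h}-E(u)=G_\infty^{(N)}(u)$, where $|G_\infty|\lesssim h^N$ and $G_\infty$ is supported in $[S,\infty)$. On a ray from $0$, write $p(r)=P(re)$ and take $\delta=rh^{\varepsilon/2}$. Where $p(r)\ge S$, we have
$$\delta p'(r)\ge h^{\varepsilon/2}p(r)\gtrsim h^{1-\varepsilon/2}\gtrsim\delta^m.$$
So (2.3) and (2.4) apply, and
$$\Big|I(t)-\int E(P)\phi\Big|\lesssim h^{N\varepsilon/2}\le h^n\lesssim V(h).\tag{3.1}$$

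### Step 2. Short and long variables

Choose orthogonal coordinates parallel to the axes of the John ellipsoid of $\{P\le8S\}$. Write points as $(x,y)\in\mathbb R^j\times\mathbb R^k$, where $y$ corresponds to the semiaxes of length at most $h^\varepsilon$. We regard $\mathbb R^0$ as a point of measure one. When $k=0$, the statements about fibres below are trivial.

Define
$$g(x)=\min_{y:(x,y)\in D}P(x,y),\qquad Y_x=\{y:P(x,y)\le8S\},\qquad C_x=\{y:P(x,y)\le g(x)+h\}.$$
The function $g$ is convex and $g(0)=0$. By the choice of coordinates,
$$\operatorname{diam}Y_x\lesssim h^\varepsilon,\qquad|\{g\le8S\}|\gtrsim h^{n\varepsilon}.\tag{3.2}$$

Call $x$ *active* if $P(x,y)\le2S$ for some $(x,y)\in\operatorname{supp}\phi$. Only active $x$ contribute to $\int E(P)\phi$. For active $x$ we have $C_x\subset Y_x$, and $\{x\}\times Y_x$ has distance $\gtrsim1$ from $\partial D$. By (2.1),
$$|Y_x|\lesssim h^{-n\varepsilon}|C_x|.\tag{3.3}$$

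For active $x$, Lemma 5 applies to $q=P(x,\cdot)$, with either $E$ or $E_1/h$. Indeed, at the points where (2.5) is required we have $r\lesssim h^\varepsilon$. Hence $r^m\lesssim h\le rp'(r)$, and (2.3) holds with $\delta=r$. In particular,
$$\Big|\int E(P(x,y))\phi(x,y)\,dy\Big|\lesssim|C_x|.$$

The region $g(x)\le h$ therefore contributes $O(V(2h))=O(V(h))$. If $j=0$, the proof is complete. Otherwise it remains to estimate
$$I_s=\int_{s<g(x)\le2s}\int E(P)\phi\,dy\,dx,\qquad s=2^lh<2S,\quad l\ge0.$$
Fix such an $s$ and write $s=\lambda h=h^\theta$, so that $1-\varepsilon\le\theta\le1$. Put
$$U=|\{g\le4s\}|,\qquad W=\sup\{|C_x|:x\text{ active},\ g(x)\le2s\},$$
with $W=0$ if there is no such $x$. We shall prove
$$UW\lesssim\lambda^{1/4}V(s)^{1/\theta}\tag{3.4}$$
and
$$|I_s|\lesssim\lambda^{-1/3}UW.\tag{3.5}$$
Together they give $|I_s|\lesssim\lambda^{-1/12}V(t^{-\theta})^{1/\theta}$, where $\lambda=t^{1-\theta}$. Summing over $\lambda=2^l$ then proves (1.4).

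### Step 3. Proof of (3.4)

Let $x$ be active with $g(x)\le2s$, and put $q=P(x,\cdot)-g(x)$. We first show that
$$|\{q\le h^\theta\}|\gtrsim|C_x|^\theta.\tag{3.6}$$

By John's theorem, $C_x$ contains a rectangular box with half-sides $\ell_i\lesssim h^\varepsilon$ and $\prod\ell_i\approx|C_x|$. In coordinates centred at this box and parallel to its sides, let $\sum c_\gamma z^\gamma$ be the Taylor polynomial of $q$ of degree $m-1$. This polynomial is $O(h)$ on the box, because the remainder is $O(h^{m\varepsilon})$. Hence
$$|c_\gamma|\lesssim\min(1,h\ell^{-\gamma})\le h^\theta\ell^{-\theta\gamma}.$$
The concentric box with half-sides $\ell_i^\theta$ still lies in the fibre of $D$. On it the polynomial is $O(h^\theta)$ and the remainder is $O(h^{m\varepsilon\theta})$. So $q\lesssim h^\theta$ on this box, and (2.1) gives (3.6).

Now let $Z=\{P\le4s\}$. Its fibre $Z_x$ contains $\{q\le s\}$. By convexity, $Z$ contains $\frac12(Z+\{x\}\times Z_x)$. The projection of the latter set has measure $2^{-j}U$, and each of its nonempty fibres has measure at least $2^{-k}|Z_x|$. Thus
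$$UW^\theta\lesssim V(4s)\lesssim V(s).$$

By (2.1) and (3.2), $U\gtrsim h^{2n\varepsilon}\ge h^{1/5}$. Since $\theta\ge9/10$,
$$UW\lesssim V(s)^{1/\theta}U^{-(1-\theta)/\theta}\lesssim V(s)^{1/\theta}\lambda^{1/(5\theta)}\le V(s)^{1/\theta}\lambda^{1/4}.$$

### Step 4. Reduction of (3.5) to a differential inequality

Use polar coordinates $x=re$. Fix $e$, and let $[0,R]$ be the set of $r\ge0$ with $g(re)\le4s$. We may assume $R>0$. Abbreviate $g(re)$ and $P(re,y)$ to $g(r)$ and $P(r,y)$, and set
$$a(r,y)=(r/R)^{j-1}\phi(re,y),\qquad F(r)=\int E(P)\,a\,dy,\qquad F_1(r)=\int E_1(P)\,a\,dy.$$
On the interval $J=\{r:s<g(r)\le2s\}$, Lemma 5 gives
$$|F|\lesssim W,\qquad|F_1|\lesssim hW.\tag{3.7}$$
Since $U=j^{-1}\int R(e)^j\,de$, it suffices to show that
$$\Big|\int_JF\,dr\Big|\lesssim\lambda^{-1/3}RW.\tag{3.8}$$

Put
$$Q=\lceil\lambda^{1/3}\rceil,\qquad\tau=R/Q^2,\qquad r_i=i\tau,\qquad c_i=\frac{g(r_{i+1})-g(r_i)}\tau.$$
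The slopes $c_i$ are nonnegative and nondecreasing. Call $[r_i,r_{i+1}]$ *good* if it lies in $J$ and $1\le i\le Q^2-Q-2$. The part of $J$ outside the good intervals has length $O(R/Q)$, so by (3.7) its contribution satisfies (3.8).

For a good interval, convexity gives
$$c_i\ge\frac{g(r_i)}{r_i}\ge\frac sR,\qquad c_{i+1}\le\frac{4s}{R-r_{i+1}}\le\frac{4sQ}R.\tag{3.9}$$
In Step 5 we show that on a good interval
$$|F_1'-c_iF|\lesssim\eta_iW,\qquad\text{where }\eta_i=\frac h\tau+c_{i+1}-c_{i-1}.\tag{3.10}$$
Integrating this and using (3.7), we get
$$c_i\Big|\int_{r_i}^{r_{i+1}}F\,dr\Big|\lesssim\big(h+\tau(c_{i+1}-c_{i-1})\big)W.$$
There are at most $Q^2$ good intervals, and the differences of slopes telescope. By (3.9), their total contribution is
$$\lesssim\frac Rs\Big(Q^2h+\tau\frac{sQ}R\Big)W=\Big(\frac{Q^2}\lambda+\frac1Q\Big)RW\lesssim\lambda^{-1/3}RW.$$
This proves (3.8), given (3.10).

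### Step 5. Proof of (3.10)

Fix $r\in[r_i,r_{i+1}]$. If $re$ is not active, then $F(r)=F_1'(r)=0$. So assume it is active, and write $C=C_{re}$ and $Y=Y_{re}$.

Let $r_-=r_{i-1}$ and $r_+=r_{i+2}$, and choose $y_\pm$ with $P(r_\pm,y_\pm)=g(r_\pm)$. Put
$$d_\pm=\frac{g(r_\pm)-g(r)}{r_\pm-r},\qquad w_\pm(y)=\frac{y-y_\pm}{|r_\pm-r|}.$$
Then $c_{i-1}\le d_-\le d_+\le c_{i+1}$ and $\tau\le|r_\pm-r|\le2\tau$. Define two functions of $y$ by
$$b_+=d_+-\partial_rP+w_+\cdot\nabla_yP,\qquad b_-=-d_-+\partial_rP+w_-\cdot\nabla_yP.$$
Both are nonnegative. Indeed, $P(r,y)\ge g(r)$, and by convexity
$$g(r_\pm)\ge P(r,y)+(r_\pm-r)\partial_rP(r,y)+(y_\pm-y)\cdot\nabla_yP(r,y).$$
Consequently
$$0\le b_-\le b_-+b_+=d_+-d_-+(w_++w_-)\cdot\nabla_yP.$$

The Lipschitz function $(g(r)+h-P(r,\cdot))_+$ is supported in the interior of the fibre of $D$. Integration by parts gives
$$\int_Cw_\pm\cdot\nabla_yP\,dy=(\operatorname{div}w_\pm)\int_C(g(r)+h-P)\,dy\le\frac{kh}\tau|C|.$$
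Therefore $\int_C|b_-|\lesssim\eta_iW$.

Let $b$ be the Taylor polynomial of $b_-$ of degree $L$ at a point of $C$. The derivatives of $b_-$ of order $L+1$ are $O(1/\tau)$. By (3.2), (3.3) and the choice of $L$,
$$\int_Y|b_--b|\lesssim\tau^{-1}h^{\varepsilon(L+1-n)}|C|\le\frac h\tau W.$$
Since $E(P(r,\cdot))$ is bounded and supported in $Y$, Lemma 5 now gives
$$\Big|\int E(P)\,b_-\,a\,dy\Big|\lesssim\int_C|b|+\frac h\tau W\lesssim\eta_iW.\tag{3.11}$$

Finally, differentiate $F_1$, substitute $\partial_rP=d_-+b_--w_-\cdot\nabla_yP$, and integrate by parts in $y$:
$$F_1'=d_-F+\int E(P)\,b_-\,a\,dy+\int E_1(P)\big(\partial_ra+\operatorname{div}_y(aw_-)\big)\,dy.$$
The first term differs from $c_iF$ by $O(\eta_iW)$. The second is bounded by (3.11). In the third, the amplitude has $C^N$ norm $O(1/\tau)$ in $y$, so Lemma 5 bounds it by $O(hW/\tau)$. This proves (3.10), and hence Theorem 1. ∎

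**Remark.** No fixed number of derivatives suffices in all dimensions. Take $P(x)=p(|x|)$ with $p''>0$ and $p(r)=r^2$ near $0$, so that $V(h)\lesssim h^{n/2}$. Let $p$ be $C^m$ but not $C^{m+1}$ on an interval of radii where $\phi=1$. Suppose that $n>2m+2$ and $I(t)=O(t^{-n/2})$. By Fourier inversion, $V'$ is then $C^m$ on the corresponding interval. Since $V=c_n(p^{-1})^n$ there, $p$ is $C^{m+1}$, a contradiction.

## 4. Proof of Theorem 3

**(a)** Put $u_l(x,e)=(e\cdot\nabla)^lf(x)$. These functions are smooth and definable. Fix $z_0\in D\times S^{n-1}$.

The ring of formal power series at $z_0$ is Noetherian. So for some $d\ge n+2$ the Taylor series $\tilde u_l$ satisfy
$$\tilde u_{d+1}=\sum_{l=2}^d\tilde c_l\tilde u_l$$
with formal power series $\tilde c_l$. Let $C_0$ exceed the moduli of the constant terms of the $\tilde c_l$. Truncating the $\tilde c_l$ at arbitrarily high order shows that
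$$\zeta(\rho)=\max_{|z-z_0|\le\rho}\Big(|u_{d+1}(z)|-C_0\sum_{l=2}^d|u_l(z)|\Big)_+$$
is $O(\rho^N)$ as $\rho\to0$, for every $N$. The function $\zeta$ is definable. If it were positive for all small $\rho$, then $1/\zeta(1/\cdot)$ would contradict polynomial boundedness. Hence $|u_{d+1}|\le C_0\sum_{l=2}^d|u_l|$ near $z_0$.

Cover $D\times S^{n-1}$ by finitely many such neighbourhoods. We obtain $\delta_0\in(0,1]$ and $C$, both independent of $v$, with the following property. On every segment in $D$ of length at most $\delta_0$, the restriction $p$ of the phase (1.1) satisfies
$$|p^{(d+1)}|\le C\sum_{l=2}^d|p^{(l)}|,$$
where $d$ belongs to a fixed finite set of integers $\ge n+2$.

Now let $p$ be the restriction of $P$ to a ray from a minimum point. Given $r>0$, put $\delta=\min(r,\delta_0)$ and
$$\Sigma=\sum_{l=1}^d\delta^l\sup_{[r-\delta,r]}|p^{(l)}|.$$
Applying (2.2) to $p-p(r)$, with $d+1$ in place of $m$, gives $\Sigma\lesssim\delta p'(r)+\delta\Sigma$. After decreasing $\delta_0$, we get $\Sigma\lesssim\delta p'(r)$.

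Since $\delta\approx r$, this is (2.5) with $N=n+1$. Lemma 5 with $b=1$, $h=1/t$ and $E(u)=e^{iu/h}$ gives (1.2).

**(b)** Suppose $C_M$ is quasianalytic. By Rolin, Speissegger and Wilkie [RSW], the restrictions of $C_M$ functions to compact boxes are definable in a polynomially bounded o-minimal structure. So (a) applies.

Suppose $C_M$ is not quasianalytic. Then it contains a nonzero compactly supported function of one variable. Squaring it, translating, and integrating twice, we get a convex $\psi\in C_M$ that vanishes on $(-\infty,0]$ and is positive elsewhere. For small $c>0$ put
$$f(x)=\sum_{i=1}^n\psi(-x_i)+\psi(x_1+\dots+x_n-c).$$
This convex function vanishes exactly on the simplex $X=\{x_i\ge0,\ \sum x_i\le c\}$, and $\nabla f\ne0$ outside $X$.

Take $\phi=1$ on $X$ and $tv=(a,\dots,a,\tau)$. Fix a large $a$ and let $\tau\to\infty$. By the Riemann–Lebesgue lemma, the contribution of the complement of $X$ tends to zero. Thus
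$$|I(t)|\longrightarrow\frac1{(n-1)!}\Big|\int_0^ce^{iau}u^{n-1}\,du\Big|\gtrsim a^{-1}.$$
On the other hand,
$$V(1/t)\le\Big|\Big\{x\in D:a\sum x_i+\tau f(x)\le1\Big\}\Big|\longrightarrow\frac{a^{-n}}{n!}.$$
Since $a$ is arbitrarily large and $n\ge2$, (1.2) fails. ∎

## 5. Closed surfaces

Let $\partial K$ be smooth, with inner unit normal $\mathbf n$. For each unit vector $v$ choose a point $x_v\in\partial K$ minimizing $x\cdot v$, so that $\mathbf n(x_v)=v$. Let $\pi$ be the orthogonal projection onto $v^\perp$.

There is $r_0>0$ such that $B(x+r_0\mathbf n(x),r_0)\subset K$ for all $x\in\partial K$. This has two consequences.

* On $\Gamma(v,h)$ we have $\mathbf n\cdot v\ge1-h/r_0$.
* If $\mathbf n(x)\cdot v\ge1/2$, then $\pi x$ has distance at least $r_0/8$ from the boundary of $\pi K$.

Let $D_v$ be the convex set of points of $\pi K$ at distance at least $r_0/16$ from its boundary. With the origin at $x_v$, the lower boundary of $K$ over $D_v$ is the graph of a convex function $P_v\ge0$ with $P_v(0)=0$. By convexity, its gradient is bounded uniformly in $v$. By the implicit function theorem, so are its derivatives of each order.

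We always have $|\{P_v\le h\}|\le A(v,h)$. For small $h$ we have $\pi\Gamma(v,h)=\{P_v\le h\}$ and
$$A(v,h)\approx|\{P_v\le h\}|\gtrsim h^{n/2}.$$

Let $\psi$ be smooth. Split $\psi\sigma$ smoothly into three pieces, supported where $\mathbf n\cdot v\ge1/2$, where $\mathbf n\cdot v\le-1/2$, and where $|\mathbf n\cdot v|\le3/4$. Theorem 1 applies to the first two pieces. The third has Fourier transform $O(t^{-n})$ at $tv$, by nonstationary phase. Thus for $t\ge1$,
$$|\widehat{\psi\sigma}(tv)|\lesssim\mathcal M(v,t)+\mathcal M(-v,t),\qquad\mathcal M(v,t):=\sup_{9/10\le\theta\le1}A(v,t^{-\theta})^{1/\theta}.\tag{5.1}$$

**Proof of Corollary 2.** The implication (1)⇒(2) follows from (5.1). The implication (2)⇒(3) is Greenleaf's restriction theorem [Gl].

For (3)⇒(1) we use Knapp's example, as in [I]. The solid cap $\{x\in K:(x-x_v)\cdot v\le h\}$ is convex and has volume at most $hA$, where $A=A(v,h)$. By John's theorem there is a Schwartz function $g$ with $\hat g=1$ on this set and $\|g\|_p\lesssim(hA)^{1/p'}$. Hence $A^{1/2}\lesssim(hA)^{\alpha/(2\alpha+2)}$, which is (1). ∎

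## 6. Lattice points

Theorem 4 follows from a more precise statement.

**Theorem 6.** Let $\partial K$ be smooth, with $A(v,h)\lesssim h^\alpha$ uniformly in $v$. For $1\le j<n$, let $\alpha_j\ge0$ be such that every section of $\pi\Gamma(v,h)$ by an affine $(n-j)$-plane has measure $O(h^{\alpha_j})$, uniformly. (The choice $\alpha_j=0$ is always allowed.) Put $\beta_j=\max(\alpha,\ j/2+\alpha_j)$. If
$$0<\rho\le\min\Big(\alpha,\frac n{n+2}\Big)\qquad\text{and}\qquad\frac\rho{1+\rho}<\frac{\beta_j}{j+1}\quad(1\le j<n),\tag{6.1}$$
then $\mathcal D(T)\lesssim T^{n-\rho}$.

The idea is that few integer vectors are normal to $\partial K$ at points of small curvature. We count them with the following result.

**Yomdin's quantitative Sard theorem** ([Y]; [YC, Theorem 9.2]). Let $\Phi$ be a $C^m$ map from a closed ball in $\mathbb R^d$ to $\mathbb R^d$. Let $s_1\ge\dots\ge s_d\ge0$ and $R\ge1$. Consider the points at which the singular values of $D\Phi$, in decreasing order, are at most $s_1,\dots,s_d$ respectively. Their image can be covered by
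$$C\sum_{i=0}^ds_1\cdots s_i\,R^{\,i+(d-i)/m}$$
balls of radius $1/R$. The constant depends only on $d$, $m$, the ball and $\|\Phi\|_{C^m}$.

### Proof of Theorem 6

In this proof $\varepsilon>0$ is arbitrarily small.

**Step 1. Caps and curvature.** Let $\kappa_1\ge\dots\ge\kappa_n\ge0$ be the principal curvatures at $x_v$. They are the eigenvalues of $\mathcal H=D^2P_v(0)$. Put $\Delta_j=\kappa_1\cdots\kappa_j\lesssim1$ and $\alpha_n=0$. In the cap bounds below we may assume that $h$ is small.

If $P_v(z)\le h$, apply (2.2) to $r\mapsto P_v(rz)$ on $[0,h^{1/m}]$. This gives $z\cdot\mathcal Hz\lesssim h^{1-2/m}$. For $m$ large, the projection of $\{P_v\le h\}$ onto the span of the first $j$ eigenvectors therefore has measure $O(h^{j/2-\varepsilon}\Delta_j^{-1/2})$. By Fubini's theorem,
$$A(v,h)\lesssim h^{j/2+\alpha_j-\varepsilon}\Delta_j^{-1/2}\qquad(1\le j\le n).\tag{6.2}$$

For $j=n$ we also have
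$$A(v,h)\lesssim h^{n/2}\Delta_n^{-2/3}.\tag{6.3}$$
If $\Delta_n\le h^{1/4}$, this follows from (6.2) with $\varepsilon=1/24$. Otherwise $\kappa_n\gtrsim h^{1/4}$. Taylor's formula gives $P_v(z)\ge\frac14z\cdot\mathcal Hz$ on a ball $|z|\le c\kappa_n$. On the boundary of this ball $P_v\gtrsim h^{3/4}$, so the ball contains $\{P_v\le h\}$. Hence $A(v,h)\lesssim h^{n/2}\Delta_n^{-1/2}$, and (6.3) follows.

From the hypothesis, (6.2) and (6.3) we obtain
$$\mathcal M(v,t)\lesssim t^{-\alpha},\qquad\Delta_j\mathcal M(v,t)\lesssim t^{-\beta_j+\varepsilon}\ \ (1\le j<n),\qquad\Delta_n\mathcal M(v,t)\lesssim t^{-n/2}\Delta_n^{1/4}.\tag{6.4}$$

**Step 2. Counting normals.** Let $R\ge1$ be a power of two. Consider the vectors $\xi\in\mathbb Z^{n+1}$ with $R\le|\xi|<2R$, and put $v=\xi/|\xi|$. Let $\lambda_i$ be the least number of the form $2^l/R$, with $l\ge0$, such that $\kappa_i(x_v)\le\lambda_i$. Sort the vectors $\xi$ into classes according to $(\lambda_1,\dots,\lambda_n)$. There are $O(R^\varepsilon)$ classes.

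Apply Yomdin's theorem, with $m$ large, to $\Phi(x,u)=u\,\mathbf n(x)$ in finitely many charts covering $\partial K\times[1,2]$. We have $\xi/R=\Phi(x_v,|\xi|/R)$. At this point the singular values are at most $C',C\lambda_1,\dots,C\lambda_n$. The points $\xi/R$ are $1/R$-separated, so each class has cardinality
$$\lesssim\sum_{j=0}^{n-1}R^{j+1+\varepsilon}\lambda_1\cdots\lambda_j+R^{n+1}\lambda_1\cdots\lambda_n.$$

A term of index $j\ge1$ with $\lambda_j=1/R$ is at most the preceding term, so it may be omitted. In each remaining term, $\lambda_1\cdots\lambda_j\approx\Delta_j$ throughout the class. We pair each such term with the corresponding bound in (6.4).

The sum of $(\lambda_1\cdots\lambda_n)^{1/4}$ over all classes is $O(1)$. It follows that
$$\frac1R\sum_{R\le|\xi|<2R}\mathcal M\Big(\frac\xi{|\xi|},2\pi T|\xi|\Big)\lesssim R^{2\varepsilon}(TR)^{-\alpha}+\sum_{j=1}^{n-1}R^{j+2\varepsilon}(TR)^{-\beta_j+\varepsilon}+\Big(\frac RT\Big)^{n/2}.\tag{6.5}$$

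**Step 3. Poisson summation.** We use the classical smoothing argument. We may assume that $0$ is interior to $K$ and that $T$ is large. Let $\eta_\delta$ be a nonnegative compactly supported mollifier at scale $\delta=T^{-\rho}$. By convexity,
$$1_{(T-C\delta)K}*\eta_\delta\le1_{TK}\le1_{(T+C\delta)K}*\eta_\delta.$$
The divergence theorem and (5.1) give
$$|\widehat{1_K}(tv)|\lesssim t^{-1}\big(\mathcal M(v,t)+\mathcal M(-v,t)\big).$$
Apply Poisson summation to the two mollified functions, and use (6.5) with $T\pm C\delta$ in place of $T$. Writing $B(R)$ for the right side of (6.5), we get
$$T^{-n}\mathcal D(T)\lesssim T^{-\rho}+\sum_{R=1,2,4,\dots}(1+R/T^\rho)^{-n-1}B(R).$$

The first term of $B(R)$ contributes $O(T^{-\alpha})$ if $2\varepsilon<\alpha$. The last term contributes $O(T^{-(1-\rho)n/2})$. Both are $O(T^{-\rho})$ by (6.1).

The term of index $j$ contributes
$$\lesssim T^{5\varepsilon}\max\big(T^{-\beta_j},\,T^{j\rho-(1+\rho)\beta_j}\big).$$
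By (6.1), $(1+\rho)\beta_j>(j+1)\rho$. Since $\rho<1\le j$, this also gives $\beta_j>\rho$. So this term is $O(T^{-\rho})$ when $\varepsilon$ is small. ∎

### Proof of Theorem 4

**(a)** By increasing $\omega$ if necessary, we may assume $\omega\ge n+2$. Let $p(r)=P_v(re)$. By compactness, $\sum_{i=2}^\omega|p^{(i)}(0)|\gtrsim1$ uniformly in the unit vectors $v$ and $e$. So (2.2) gives $r^\omega\lesssim p(r)+r^{\omega+1}$ for small $r$. Since $p$ is nondecreasing, caps have diameter $O(h^{1/\omega})$.

We may therefore take $\alpha=\rho=n/\omega$ and $\alpha_j=(n-j)/\omega$. The affine function
$$j\longmapsto\frac j2+\frac{n-j}\omega-\frac{(j+1)n}{n+\omega}$$
is positive at $j=0$ and nonnegative at $j=n$. Hence it is positive for $1\le j<n$, and (6.1) holds.

**(b)** Take $\alpha_j=0$. Since $A(v,h)\gtrsim h^{n/2}$, we have $\alpha\le n/2$, and so $\alpha/(1+\alpha)\le n/(n+2)$. Considering $j\le2\alpha$ and $j\ge2\alpha$ separately gives
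$$\frac{\max(\alpha,j/2)}{j+1}\ge\frac\alpha{2\alpha+1}.$$
Thus (6.1) holds for every positive $\rho<\alpha/(1+\alpha)$.

If $\alpha<1/3$, then $\alpha<n/(n+2)$ and $\alpha/(1+\alpha)<1/4\le\beta_j/(j+1)$. So $\rho=\alpha$ is allowed. ∎

### Comparison with (1.3)

Let $n\ge3$, and let $K$ be of finite type with curvature vanishing somewhere, so that $\nu<n/2$. By [BNW, ISS], $|\hat\sigma(\xi)|\lesssim|\xi|^{-\nu}$. By Corollary 2 we may take $\alpha=\nu$ and $\alpha_j=0$ in Theorem 6.

Since $a_1$ is the smallest entry of the multitype,
$$\mu\le\frac12+\Big(1-\frac1n\Big)\nu<\frac n2.$$
For $1\le j<n$ we have $\beta_j\ge\nu$ and $\beta_j\ge j/2$. Hence
$$\mu\le\Big(1+\frac1j-\frac1n\Big)\beta_j<\frac{n+1}{j+1}\,\beta_j.$$

So $\rho_0=\mu/(n+1-\mu)$ satisfies $\rho_0<n/(n+2)$ and $\rho_0/(1+\rho_0)<\beta_j/(j+1)$ for all these $j$. The same strict inequalities hold for some $\rho_1>\rho_0$. Theorem 6 then gives $\mathcal D(T)\lesssim T^{n-\nu}+T^{n-\rho_1}$, which lowers the second exponent in (1.3).
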